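\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F_2}
\newcommand{\Ball}{\mathcal B}
\newcommand{\Prog}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[The Lipschitz condition for amenable groups]{On the Lipschitz Condition for Word-Length Spectral Triples of Amenable Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

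\begin{document}

\begin{abstract}
Quantum query algorithms are used to characterise the word lengths on an amenable group whose spectral triple induces the weak-$^*$ topology on the state space. We show that the lamplighter groups $(\Z/m)\wr\Z$, the Baumslag--Solitar groups $BS(1,m)$, $m\geq2$, and the lattices in $\mathrm{Sol}$ fail this condition for every finite generating set. In the opposite direction, every finitely generated exact group is a retract, with metabelian kernel, of a group which satisfies the condition for a suitable generating set. In particular it is satisfied by a finitely presented metabelian group of exponential growth. For the amenable groups concerned, these results also decide the corresponding problem for the spectral triples on crossed products of Hawkins, Skalski, White and Zacharias.
\end{abstract}

\maketitle

\section{Introduction}

A spectral triple on a unital $C^*$-algebra determines a distance between states. The basic noncommutative examples, due to Connes (\cite{Co}), come from finitely generated groups: the algebra is $C^*_r(\Gamma)$ and the Dirac operator multiplies by a word length. Rieffel singled out the requirement that the distance should induce the weak-$^*$ topology, so that the algebra becomes a compact quantum metric space, and in \cite{Ri} he raised the problem of which word lengths have this property. As in \cite{HSWZ} we call it the \emph{Lipschitz condition}. The same problem arises for crossed products. Extending \cite{BMR}, Hawkins, Skalski, White and Zacharias (\cite{HSWZ}) combined a triple on $A$ with a length function on $\Gamma$ to obtain a triple on $A\rtimes_r\Gamma$. They showed that the Lipschitz condition is inherited when $\Gamma=\Z$, treated $\Z^d$ by iteration, and left other groups open.

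The Lipschitz condition holds for all word lengths on $\Z^d$ (\cite{Ri}), on hyperbolic groups (\cite{OR}) and on groups of polynomial growth (\cite{CR}). It passes to direct products with finite, abelian or infinite dihedral groups (\cite{AK}). Crossed products by virtually abelian groups and by groups of polynomial growth are treated in \cite{Kl1} and \cite{AKK}. The first counterexamples were found recently by Klisse (\cite{Kl2}). They are the wreath products of $\Z/2$ with nonabelian free groups, and he asks whether there is an amenable one. To our knowledge the problem has not been decided, in either direction, for any amenable group which is not virtually nilpotent.

In this paper we show that both answers occur among such groups. Theorem \ref{negative} states that \emph{no word length satisfies the Lipschitz condition on $(\Z/m)\wr\Z$ or $BS(1,m)$ with $m\geq2$, or on $\Z^r\rtimes_M\Z$ with $M$ hyperbolic}. So the theorem of Christ and Rieffel does not extend from nilpotent to polycyclic groups. Exponential growth is nevertheless not an obstruction, and neither is the presence of any particular finitely generated amenable subgroup or quotient. By Theorem \ref{positive}, \emph{every finitely generated exact group is a retract, with metabelian kernel, of a group having a word length which satisfies the Lipschitz condition}. Starting from the trivial group we obtain a finitely presented metabelian example of exponential growth.

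Our point of view is that the Lipschitz condition measures how quickly an unknown element $x$ of the group can be located from its distances $d(x,y)$ to other elements, when these may be queried in superposition. Section \ref{sec2} makes this into a criterion valid for all amenable groups. Its proof adapts the theorem that the adversary bound characterises quantum query complexity (\cite{LMRSS}), by the method of Belovs and Yolcu (\cite{BY}). The criterion also decides the Lipschitz condition for all crossed products by the group. In Section \ref{sec3} we show that every word length on the groups of Theorem \ref{negative} is computed, up to a bounded error, by a finite automaton, and that such functions reveal $x$ too slowly. In Section \ref{sec4} we construct generating sets for which a distant point $y$ can encode a program, so that $d(x,y)$ reports the outcome of a prescribed test on $x$.

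All generating sets used to define word lengths are finite and symmetric, and $C^*$-algebras and their dense subalgebras are unital. Inner products are linear in the first variable, and $\F$ is the field with two elements.

\section{The Lipschitz condition for amenable groups}\label{sec2}

We first recall the definitions and two elementary facts. We then introduce protocols and prove the criterion, together with its version for crossed products.

\subsection{Word lengths and compact quantum metric spaces}

Let $\ell$ be a word length on $\Gamma$. Put $d(x,y)=\ell(x^{-1}y)$ and $d_y=d(\cdot,y)$. For $f\in\C\Gamma$ write $\|f\|$ for the norm in $C^*_r(\Gamma)$ and $L(f)=\|[M_\ell,\lambda(f)]\|$, where $M_\ell$ is multiplication by $\ell$ on $\ell^2(\Gamma)$.

\begin{definition}
A spectral triple $(\mathcal A,\mathsf H,D)$ satisfies the \emph{Lipschitz condition} if the distance $\sup\{|\omega_1(a)-\omega_2(a)|:a\in\mathcal A,\ \|[D,a]\|\leq1\}$ induces the weak-$^*$ topology on the state space. We say that $\ell$ satisfies the Lipschitz condition if $(\C\Gamma,\ell^2(\Gamma),M_\ell)$ does.
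\end{definition}

By Rieffel's criterion (see \cite[Proposition 1.3]{OR}) this means that $\{a\in\mathcal A:\|[D,a]\|\leq1\}$ is totally bounded modulo scalars.

\begin{lemma}\label{ball}
The word length $\ell$ satisfies the Lipschitz condition if and only if the set $\Ball=\{f\in\C\Gamma:\|f\|\leq1,\ L(f)\leq1\}$ is totally bounded.
\end{lemma}
\begin{proof}
Necessity is clear. If $\Ball$ is totally bounded, it suffices to show that $\{f:f(e)=0,\ L(f)\leq1\}$ is bounded. Otherwise there are $f_n\in\Ball$ with $f_n(e)=0$, $\|f_n\|=1$ and $L(f_n)\to0$. Applying the commutator to $\delta_e$ gives $\|f_n\|_2\leq L(f_n)$. A limit point would then have norm one and $\ell^2$-norm zero, which is impossible.
\end{proof}

Conjugation by the inversion of $\Gamma$ turns $\lambda(f)$ into the operator $K_f$ with matrix $K_f(x,x')=f(x^{-1}x')$, which commutes with left translations. Identifying functions with multiplication operators, we therefore have $L(f)=\|[d_y,K_f]\|$ for every $y\in\Gamma$. As in \cite[Section 2]{CR},
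\begin{equation}\label{gap}
\|1_EK_f1_{E'}\|\leq L(f)/n\quad\text{if $d_y\leq c$ on $E$ and $d_y\geq c+n$ on $E'$}.
\end{equation}
Indeed $1_EK_f1_{E'}=\int_0^\infty 1_Ee^{s(d_y-c)}[K_f,d_y]e^{-s(d_y-c)}1_{E'}\,ds$.

\subsection{Protocols and crossed products}

\begin{definition}
Let $\mathcal F$ be a family of real functions on a finite set $X$. A \emph{protocol of duration $\delta$} for $\mathcal F$ consists of functions $h_1,\dots,h_p\in\{0\}\cup\mathcal F\cup-\mathcal F$, a unit vector $\xi\in\C^p$ and unitaries $U_1,\dots,U_k$ on $\C^p$. With $H_x=\mathrm{diag}(h_1(x),\dots,h_p(x))$, its \emph{output} is the family
\[
\psi_x=U_ke^{i\delta H_x/k}\cdots U_1e^{i\delta H_x/k}\xi,\qquad x\in X.
\]
\end{definition}

Let $(\mathcal A,\mathsf H_A,D_A)$ be an odd spectral triple on $A$, with faithful representation $\pi$, which satisfies the Lipschitz condition. An action $\alpha$ of $\Gamma$ is \emph{metrically equicontinuous} if it preserves $\mathcal A$ and $\sup_g\|[D_A,\pi(\alpha_g(a))]\|<\infty$ for all $a\in\mathcal A$. The \emph{crossed product triple} of \cite{HSWZ} is then defined on $C_c(\Gamma,\mathcal A)$, using two copies of the regular representation on $\mathsf H_A\otimes\ell^2(\Gamma)$ and the operator
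\[
D=\begin{bmatrix}0&D_A\otimes1-i\otimes M_\ell\\ D_A\otimes1+i\otimes M_\ell&0\end{bmatrix}.
\]
The new part of the following theorem is the equivalence of (i) and (ii). The passage to crossed products is a slicing argument, as used by Austad and Kyed (\cite{AK}) for matrix coefficients.

\begin{theorem}\label{criterion}
For a word length $\ell$ on an amenable group $\Gamma$ the following are equivalent:
\begin{enumerate}[(i)]
\item $\ell$ satisfies the Lipschitz condition;
\item for each $\delta>0$ there is $\rho$ such that on every finite $X\subset\Gamma$ there is a protocol of duration $\delta$ for $\{d_y:y\in\Gamma\}$, and there are unit vectors $\psi'_x$ with $\|\psi_x-\psi'_x\|\leq\delta$, such that $\psi'_x\perp\psi'_{x'}$ whenever $d(x,x')>\rho$;
\item every crossed product triple as above satisfies the Lipschitz condition;
\item some crossed product triple as above satisfies the Lipschitz condition.
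\end{enumerate}
\end{theorem}
\begin{proof}
Assume (i) and let $\eta>0$. The trivial character is a weak-$^*$ limit of states given by finitely supported positive definite functions. So there is such a function $\phi$ with
\begin{equation}\label{phi}
\Big|\sum_g(\phi(g)-1)f(g)\Big|\leq\eta L(f),\qquad f\in\C\Gamma.
\end{equation}

We first deduce (ii). For finitely supported $\zeta\in\ell^2(\Gamma)$ define $\omega_\zeta$ by $\ip{i[M_\ell,K_f]\zeta}{\zeta}=\sum_gf(g)\omega_\zeta(g)$. Then
\[
\omega_\zeta(x^{-1}x')=i\sum_y(d_y(x)-d_y(x'))\,\overline{\zeta(y^{-1}x)}\,\zeta(y^{-1}x').
\]
Consider the finite dimensional real space of Hermitian functions on $X^{-1}X$. The convex hull $\mathcal C$ of the restrictions of the functions $\pm\omega_\zeta$ with $\|\zeta\|\leq1$ is symmetric and has support function $L$. By \eqref{phi} and the Hahn--Banach theorem, the restriction of $\phi-1$ lies in $\eta\overline{\mathcal C}\subset2\eta\mathcal C$. Taking a direct sum of vectors $y\mapsto\overline{\zeta(y^{-1}x)}$ and rescaling, we obtain diagonal matrices $H_x$ with entries of the form $\pm d_y(x)$, and vectors $v_x$, such that
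\[
\phi(x^{-1}x')-1=i\delta\ip{(H_x-H_{x'})v_x}{v_{x'}},\qquad\|v_x\|^2\leq2\eta/\delta,\qquad x,x'\in X.
\]
For $s\in[0,1]$ choose unit vectors $b^s_x\in\C^X$ with $\ip{b^s_x}{b^s_{x'}}=1-s+s\phi(x^{-1}x')$. Put $\Psi^s_x=b^s_x\oplus\sqrt\eta\,\delta_x\oplus v_x$ and extend $H_x$ by zero on the first two summands. The Gram matrices of the families $e^{i\delta H_x/k}\Psi^s_x$ and $\Psi^{s+1/k}_x$ differ by $O(k^{-2})$, uniformly in $s$. Both dominate $\eta1$, so their square roots also differ by $O(k^{-2})$. By polar decomposition some unitary maps the first family to within $O(k^{-2})$ of the second.

Use these unitaries for $s=0,1/k,\dots,1-1/k$, starting from $\xi=b^0_x\oplus0\oplus0$, which does not depend on $x$. The output lies within $2(\eta+2\eta/\delta)^{1/2}+O(1/k)$ of $\psi'_x=b^1_x\oplus0\oplus0$. Choose $\eta$ small in terms of $\delta$, and then $k$ large. This gives (ii), with $\rho$ determined by the support of $\phi$.

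Now assume (ii). Let $\mathsf G$ and $\mathsf G'$ be the Gram matrices of $(\psi_x)$ and $(\psi'_x)$, and let $\psi^s_x$ be the vector reached by the protocol at time $s$. Then
\[
\mathsf G(x,x')-1=i\int_0^\delta\sum_j(h_j(x)-h_j(x'))\psi^s_x(j)\overline{\psi^s_{x'}(j)}\,ds.
\]
The Schur product of the integrand with $K_f$ is a compression of $\bigoplus_j[h_j,K_f]$. Hence on $\ell^2(X)$ we have $\|(\mathsf G-1)\circ K_f\|\leq\delta L(f)$, and also $\|(\mathsf G'-\mathsf G)\circ K_f\|\leq2\delta\|f\|$. Let $X$ increase to $\Gamma$ and pass to a pointwise limit of the kernels $\mathsf G'$. We obtain a bounded kernel $\mathsf G''$, vanishing where $d>\rho$, with $\|K_f-\mathsf G''\circ K_f\|\leq3\delta$ for $f\in\Ball$. The map $f\mapsto\mathsf G''\circ K_f$ has finite rank, so $\Ball$ is totally bounded and (i) holds.

To prove (i)$\Longrightarrow$(iii), let $x=\sum x_g\lambda_g$ satisfy $\|[D,x\oplus x]\|\leq1$. Its commutators with $D_A\otimes1$ and $1\otimes M_\ell$ are contractions. Taking matrix entries gives $\|[D_A,\pi(x_g)]\|\leq1$ and $\ell(g)\|x_g\|\leq1$. So the elements $x_\phi=\sum\phi(g)x_g\lambda_g$ form a totally bounded set modulo scalars, and it suffices to show that $\|x-x_\phi\|\leq\eta$.

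The unitary $\delta_z\otimes\delta_y\mapsto\delta_z\otimes\delta_{zy}$ identifies $\bigoplus_y[1\otimes\ell(\cdot\,y),x]$ with $\sum_gx_g\lambda_g\otimes[M_\ell,\lambda_g]$. Right translation by $y$ identifies the $y$th summand with $[1\otimes M_\ell,x]$, computed in another faithful representation of $A$. Each summand is therefore a contraction. Hence, for a vector functional $\omega$ of norm one, $f(g)=\omega(x_g\lambda_g)$ satisfies $L(f)\leq1$, and \eqref{phi} gives $|\omega(x-x_\phi)|\leq\eta$.

Finally (iii) implies (iv), and (iv) implies (i) because the seminorm defined by $D$ restricts to $L$ on $\C\Gamma$.
\end{proof}

\section{Groups for which every word length fails}\label{sec3}

In this section we first isolate a class of functions on a product space from which a short protocol cannot recover most of the coordinates. We then analyse arbitrary word lengths on a family of abelian-by-cyclic groups, and show that all their distance functions are uniformly close to this class.

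\subsection{Renewal functions}

Let $B$ be a finite set with $|B|\geq2$, and give $\Omega=B^n$ the uniform probability measure.

\begin{definition}
Given $m\in\Omega$, the \emph{markers} of $\omega\in\Omega$ are $0$, $n+1$ and the indices $i$ with $\omega_i=m_i$. A real function $h$ on $\Omega$ is a \emph{$C$-renewal function} if, for some $m$,
\[
h(\omega)=\mathrm{const}+\sum g_{i,i'}(\omega_{i+1},\dots,\omega_{i'-1}),\qquad|g_{i,i'}|\leq C(i'-i),
\]
where the sum is over the pairs $i<i'$ of consecutive markers of $\omega$.
\end{definition}

The proof of the next lemma is a weighted form of the polynomial method of \cite{BBCMW}.

\begin{lemma}\label{slow}
Given $B$ and $C$, there is $\delta>0$ such that the following holds for all large $n$. Let $(\psi_\omega)$ be the output of a protocol of duration $\delta$ on $\Omega$, each of whose functions is uniformly within $C$ of some $C$-renewal function. Let $\psi'_\omega$ be unit vectors with $\|\psi_\omega-\psi'_\omega\|\leq\delta$. Then fewer than $3n/4$ indices $i$ have the property that $\psi'_\omega\perp\psi'_{\omega'}$ whenever $\omega$ and $\omega'$ differ exactly at $i$.
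\end{lemma}
\begin{proof}
Replace the functions by the renewal functions, which moves the output by at most $C\delta$. Absorb their additive constants in the unitaries. Put $\beta=(1-1/|B|)^{1/2}$ and fix $1<\theta<1/\beta$. On $L^2(\Omega;\C^p)$ define the norm
\[
\|\Psi\|_*=\inf\sum_{U\subset\{1,\dots,n\}}\theta^{|U|}\|\Psi_U\|,
\]
where the infimum is over decompositions $\Psi=\sum\Psi_U$ in which $\Psi_U$ depends only on the coordinates in $U$. Unitaries of $\C^p$ preserve this norm.

We estimate the multiplication operator $H=(H_\omega)$ in this norm. Fix $U$ and list $\{0,\dots,n+1\}\setminus U$ as $i_0<i_1<\cdots$. In each diagonal entry of $H$, group the terms which lie between consecutive markers outside $U$. This gives $H=\sum_{s\geq0,\,k\geq1}H_{s,k}$, where an entry of $H_{s,k}$ vanishes unless $i_s$ and $i_{s+k}$ are markers for that entry and $i_{s+1},\dots,i_{s+k-1}$ are not. This event is independent of the coordinates in $U$ and has probability at most $\beta^{2(k-1)}$. Hence
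\[
\|H_{s,k}\Psi_U\|\leq C(i_{s+k}-i_s)\beta^{k-1}\|\Psi_U\|.
\]
Moreover $H_{s,k}\Psi_U$ depends on at most $k+1$ coordinates outside $U$. Since $\sum_s(i_{s+k}-i_s)\leq k(n+1)$, the norm of $H$ is at most $C(n+1)\sum_kk\theta^{k+1}\beta^{k-1}\leq C'n$. Thus the modified output has $\|\cdot\|_*$-norm at most $e^{C'n\delta}$.

Discard the terms with $|U|>n/16$ from an optimal decomposition of this output, and call the rest $\Psi$. If $\delta$ is small and $n$ is large, then
\[
\|\psi'-\Psi\|\leq(C+1)\delta+\theta^{-n/16}e^{C'n\delta}\leq1/4.
\]
Let $E_i$ be the average over the $i$th coordinate and $\mathsf N=\frac1n\sum_i(1-E_i)$. Then $0\leq\mathsf N\leq1$, and $\Psi$ lies in the spectral subspace of $\mathsf N$ for $[0,1/16]$. So $\|\mathsf N^{1/2}\psi'\|\leq\frac14\cdot\frac54+\frac14=\frac9{16}$. An index with the stated property has $\|E_i\psi'\|^2=1/|B|\leq1/2$. If there were at least $3n/4$ of them, we would have $\|\mathsf N^{1/2}\psi'\|^2\geq3/8>(9/16)^2$.
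\end{proof}

\subsection{Word lengths on abelian-by-cyclic groups}

Let $\Lambda=\Z[t,t^{-1}]$ and let $P\in M_r(\Lambda)$. Assume that $\det P$ has no zero on the unit circle and that $V=\Lambda^r/P\Lambda^r$ is not zero. Let $\Gamma_P=V\rtimes\Z$, with product $(a,k)(a',k')=(a+t^ka',k+k')$. This group is finitely generated and metabelian.

\begin{example}\label{examples}
For $m\geq2$, the choice $P=m$ gives $(\Z/m)\wr\Z$ and $P=t-m$ gives $BS(1,m)$. If $M\in GL_r(\Z)$ has no eigenvalue of modulus one, then $P=t-M$ gives $\Z^r\rtimes_M\Z$. The case $r=2$ includes the lattices in $\mathrm{Sol}$.
\end{example}

Fix any generating set $S$ of $\Gamma_P$. In the rest of this section $C$ denotes various constants depending only on $P$ and $S$, as do the constants in $O(\cdot)$. We regard $f\in\Lambda^r$ as a sequence in $\Z^r$. We write $[f]$ for its class in $V$ and $f_{<0}$ for its part with negative exponents.

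\begin{lemma}\label{digits}
\begin{enumerate}[(a)]
\item There is a finite set $D_0\subset\Z^r$, containing $0$ and the standard basis, such that each class $[f]$ has a representative with coefficients in $D_0$, supported within $C\log(2+\|f\|_\infty)$ of the support of $f$.
\item For each $c$, the classes $[f_{<0}]$ with $f\in P\Lambda^r$ and $\|f\|_\infty\leq c$ form a finite set.
\item Let $[f_0]\neq0$. Then the classes $t^j[f_0]$ are distinct. For each $c$ there is $l$ such that no $f\in P\Lambda^r$ with $\|f\|_\infty\leq c$ agrees with $f_0$ on $[-l,l]$.
\end{enumerate}
\end{lemma}
\begin{proof}
The Fourier coefficients of $P^{-1}$ are real and decay exponentially. For (a), round the sequence $P^{-1}f$ to the nearest integer sequence $g$, and take $f-Pg=P(P^{-1}f-g)$.

For (b), write $f=Pg$, so that $\|g\|_\infty\leq Cc$. The element $f_{<0}-Pg_{<0}=Pg_{\geq0}-f_{\geq0}$ has bounded coefficients and bounded support.

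In (c), the sequence $P^{-1}f_0$ tends to zero and has a non-integral term. It is therefore not periodic modulo $\Z^r$, which gives the first assertion. If $l$ is large and $f$ is bounded by $c$ and agrees with $f_0$ on $[-l,l]$, then the same term of $P^{-1}f$ is non-integral. This gives the second.
\end{proof}

Write $s\in S$ as $([a_s],k_s)$, and choose an integer $\kappa\geq1$ such that all $k_s$ and the supports of all $a_s$ lie in $[-\kappa,\kappa]$. Put $\pi_k=(t^k-1)/(t-1)$. A pair $(j,s)\in\Z\times S$ is an \emph{edge} from $j$ to $j+k_s$, \emph{based} at $j$, with \emph{value} $t^j([a_s],\pi_{k_s})\in V\oplus\Lambda$. We call the second component the \emph{flux}. A \emph{network} is a finite multiset of edges, and its value is the sum of their values.

Let $N(\varphi)$ be the least size of a connected network with value $\varphi$, and call networks attaining it \emph{minimal}. By Euler's theorem, a connected network with flux $\pi_k$, $k\neq0$, can be traversed as a path from $0$ to $k$. Hence
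\begin{equation}\label{euler}
\ell(a,k)=N(a,\pi_k),\qquad k\neq0.
\end{equation}

If $f\in\Lambda^r$ and $g\in\Lambda$ are supported in an interval $I$, there is a connected network with value $([f],g)$, having every point of $I$ as a vertex, of size at most
\begin{equation}\label{patch}
C\big(|I|+\log(2+\|f\|_\infty)+\|g\|_1\big).
\end{equation}
To build it, apply Lemma \ref{digits}(a) and walk once up and down the enlarged interval. Then attach translates of fixed words for the digits, and of words for $(0,\pm1)$ to produce the flux. We call such a network a \emph{patch}.

Let $\Delta=(D_0+D_0)\times\{-1,0,1\}$ and $z=(0,1)\in\Delta$. A string $w$ over $\Delta$, placed on consecutive integers, has a value in $V\oplus\Lambda$. We write $N(w)$ for $N$ of this value, which does not depend on where the string is placed.

\begin{lemma}\label{thin}
In a minimal network for a string, at most $C$ edges are based at any integer.
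\end{lemma}
\begin{proof}
Take the integer to be $0$. Let $m_i$ be the number of edges based in $J_i=[-i\kappa,i\kappa]$, and assume $m_0>0$. These edges have total value $([f],g)$, with $f$ and $g$ supported in $J_{i+1}$ and $\|f\|_\infty\leq Cm_i$. The flux of the whole network has coefficients in $\{-1,0,1\}$, so $\|g\|_1\leq|J_{i+1}|+\kappa(m_{i+2}-m_i)$.

Replacing these edges by a patch on $J_{i+1}$ leaves the network connected. By minimality and \eqref{patch}, after absorbing the logarithm, $m_i\leq C(i+1+m_{i+2}-m_i)$. With $\theta=1+1/C$ this gives
\[
m_{2i}\geq\theta^i\Big(m_0-\sum_{j\geq0}(2j+1)\theta^{-j-1}\Big).
\]
As the network is finite, $m_0$ cannot exceed the sum.
\end{proof}

Call a string $w$ \emph{essential} if, whenever it occurs within a string, every minimal network for the latter has a vertex within $\kappa$ of the positions occupied by $w$. A letter with non-zero flux is essential, and so is every string containing an essential string. There are also essential strings of flux zero. Indeed, some standard basis vector is non-zero in $V$, and by Lemmas \ref{thin} and \ref{digits}(c) it suffices to surround it with enough zeros. Adding a patch shows that, for all strings $w,w'$,
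\begin{equation}\label{insert}
|N(zww')-N(zw')|\leq C(|w|+1).
\end{equation}

For essential $w$ put $F(w)=N(wz)$, and let $q_w$ be the function $w'\mapsto N(ww')-F(w)$ on essential strings.

\begin{lemma}\label{automaton}
For essential $w$ and $w'$,
\begin{equation}\label{cut}
|N(ww')-N(wz)-N(zw')|\leq C.
\end{equation}
Moreover the set $\mathcal Q$ of all the functions $q_w$ is finite.
\end{lemma}
\begin{proof}
Place $ww'$ so that $w'$ starts at $0$. A minimal network has a vertex $\leq\kappa$ and a vertex $\geq-\kappa$, hence one in $J=[-\kappa,\kappa]$. Split it as $\mu_-+\mu_+$, where $\mu_-$ consists of the edges based at negative integers. Every component of $\mu_-$ and of $\mu_+$ meets $J$. By Lemmas \ref{thin} and \ref{digits}(b), the \emph{carry}
\[
\mathrm{value}(w)-\mathrm{value}(\mu_-)=\mathrm{value}(\mu_+)-\mathrm{value}(w')
\]
lies in a fixed finite set $\mathcal C$. So patches of bounded size turn $\mu_-$ and $\mu_+$ into connected networks for $wz$ and $zw'$. Conversely, a bounded patch joins minimal networks for $wz$ and $zw'$ into a connected network for $ww'$. This proves \eqref{cut}.

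Now consider all networks $\mu_-$ based at negative integers whose carry with respect to $w$ lies in $\mathcal C$ and whose components all meet $J$. The \emph{type} of $\mu_-$ consists of its carry, its vertices in $J$, and their partition by components. There are finitely many types. Whether a network $\mu_+$ based at non-negative integers completes $\mu_-$ to a connected network for $ww'$ depends only on $\mu_+$, $w'$ and the type.

Let $\alpha_w(\sigma)+F(w)$ be the least size of a network $\mu_-$ of type $\sigma$. Let $\beta_{w'}(\sigma)+N(zw')$ be the least size of a network completing that type. Either may be $+\infty$. Then
\[
q_w(w')-N(zw')=\min_\sigma\big(\alpha_w(\sigma)+\beta_{w'}(\sigma)\big)\in[-C,C].
\]
Discard the types for which $\alpha_w(\sigma)$ is always infinite or $\beta_{w'}(\sigma)$ is always infinite. On the remaining types the display bounds all $\alpha_w$ and $\beta_{w'}$ below by a constant $-C'$. So the minimum does not change when $\alpha_w$ is truncated at $C+C'+1$. The truncated functions are finite in number, and they determine the $q_w$.
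\end{proof}

For any string $x$ we have $q_{wx}(w')=q_w(xw')-q_w(xz)$. So strings act on $\mathcal Q$ from the right by $q_wx=q_{wx}$. Put $c(q,x)=q(xz)$. By the definitions and \eqref{cut},
\begin{equation}\label{cocycle}
\begin{gathered}
F(wx)=F(w)+c(q_w,x),\qquad c(q,xx')=c(q,x)+c(qx,x'),\\
|c(q,x)-N(zxz)|\leq C.
\end{gathered}
\end{equation}

\subsection{Failure of the Lipschitz condition}

\begin{proposition}\label{renewal}
There are a finite set $B\subset V$ with $|B|\geq2$ and an integer $l\geq1$ with the following property. For $\omega\in B^n$ put $x_\omega=(-\sum_{i=1}^nt^{il}\omega_i,0)$. Then for all $n$ and all $y\in\Gamma_P$, the function $\omega\mapsto d_y(x_\omega)$ is uniformly within $C$ of a $C$-renewal function.
\end{proposition}
\begin{proof}
For $\eps\in\{0,1\}$, choose among the strings of constant flux $\eps$ a string $\mathsf e_\eps$ for which $|\mathcal Q\mathsf e_\eps|$ is least. Extending it preserves this property, so we may take $\mathsf e_0$ and $\mathsf e_1$ essential and of the same length $l_0$. By minimality, a string $x$ of flux $\eps$ which ends in $\mathsf e_\eps$ permutes $\mathcal Q\mathsf e_\eps$. Let $\theta_\eps(x)$ be the average of $c(q,x)$ over $q\in\mathcal Q\mathsf e_\eps$. For such strings \eqref{cocycle} gives
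\begin{equation}\label{additive}
\theta_\eps(xx')=\theta_\eps(x)+\theta_\eps(x'),\qquad|\theta_\eps(x)-N(zxz)|\leq C.
\end{equation}

Let $[\mathsf e_\eps]\in V$ be the first component of the value of $\mathsf e_\eps$, placed on $[0,l_0)$. Let $f_0$ range over the sequences in $D_0$ supported in $[0,l_0)$. Take a finite set $B_0\subset V$, with at least two elements, which contains every $[\mathsf e_\eps]-[f_0]$. By Lemma \ref{digits}(a) there is $l_1$ such that all elements of the sets $B_0+[f_0]$ have representatives with coefficients in $D_0$ supported in $[-l_1,l_0+l_1)$. Put $l=l_0+2l_1$ and $B=t^{l_1}B_0$.

Write $y=([f],k)$, where $f$ has coefficients in $D_0$. Moving $y$ a bounded distance, we may assume that $k$ is a non-zero multiple of $l$. On the \emph{cell} $[il,(i+1)l)$, $1\leq i\leq n$, the flux $\pi_k$ then has a constant value $\eps(i)\in\{0,1\}$, and $\eps(i)$ changes at most once.

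In each cell, add $t^{il}\omega_i$ to the part of $f$ on the middle $l_0$ positions, rewrite the sum as above, and add the remaining part of $f$ in the cell. Together with the flux this gives a string $w_i(\omega_i)\in\Delta^l$. By the choice of $B_0$ there is $m_i\in B$ for which the rewritten sum can be taken to be $\mathsf e_{\eps(i)}$, on the middle positions. We make this choice when $\omega_i=m_i$. By \eqref{euler},
\[
d_y(x_\omega)=N\big(w_-\,w_1(\omega_1)\cdots w_n(\omega_n)\,w_+\big),
\]
where $w_\pm$ depend only on $y$ and $n$. The string $w_-$ is essential because $k\neq0$.

Suppose that $\omega$ has markers $0=i_0<i_1<\dots<i_p<i_{p+1}=n+1$ with $p\geq1$. Cut $w_1(\omega_1)\cdots w_n(\omega_n)$ after the middle part of each of the cells $i_1,\dots,i_p$, obtaining strings $x_0,\dots,x_p$. The string $x_j$ has length at most $(i_{j+1}-i_j)l$ and is determined by the coordinates between these two markers. Apply \eqref{cut} just before the middle part of cell $i_p$, and then \eqref{insert} and \eqref{cocycle}. This gives
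\[
d_y(x_\omega)=F(w_-x_0\cdots x_{p-1})+N(zx_pw_+)+O(1).
\]
Call $x_j$ \emph{pure} if $1\leq j<p$ and $\eps(i_j)=\eps(i_{j+1})$. The string $x_0\cdots x_{p-1}$ splits into at most four pieces: $x_0$, the product of the pure strings of flux $1$, one string in which the flux changes, and the product of the pure strings of flux $0$. Apply \eqref{cocycle} to each piece and \eqref{additive} to the two products. We get
\[
d_y(x_\omega)=F(w_-)+N(zw_+)+\sum_{j=0}^pg_{i_j,i_{j+1}}+O(1),
\]
where the $j$th term is $\theta_{\eps(i_j)}(x_j)$ if $x_j$ is pure, $N(zx_pw_+)-N(zw_+)$ if $j=p$, and $N(zx_jz)$ otherwise. By \eqref{insert} and \eqref{additive} it is bounded by $C(i_{j+1}-i_j)$.

If $p=0$, define $g_{0,n+1}=d_y(x_\omega)-F(w_-)-N(zw_+)$. The last display for $\omega=m$, together with $d(x_\omega,x_m)\leq Cn$, shows that $|g_{0,n+1}|\leq C(n+1)$.
\end{proof}

\begin{theorem}\label{negative}
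No word length on $\Gamma_P$ satisfies the Lipschitz condition, and neither does any crossed product triple built from such a word length. In particular this applies to the groups of Example \ref{examples}.
\end{theorem}
\begin{proof}
By Theorem \ref{criterion} it suffices to disprove condition (ii) there. Take $B$, $l$ and $C$ from Proposition \ref{renewal} and $\delta$ from Lemma \ref{slow}, and suppose that $\rho$ is as in (ii). If $\omega$ and $\omega'$ differ exactly at $i$, then $x_\omega^{-1}x_{\omega'}=(t^{il}(\omega_i-\omega'_i),0)$. By Lemma \ref{digits}(c) this element has length greater than $\rho$ for all $i>i_0$, where $i_0$ does not depend on $n$. Apply (ii) to $X=\{x_\omega:\omega\in B^n\}$. We obtain a protocol on $B^n$ for which at least $n-i_0$ indices have the property in Lemma \ref{slow}. For large $n$ this is a contradiction.
\end{proof}

\section{Groups of exponential growth which satisfy the condition}\label{sec4}

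We first show that, after taking a direct product with $\Z^2$, distance functions can imitate word lengths in which some generators cost nothing. Next we use such generators to make one group execute a program stored in another. We then write two programs and deduce the main result. The use of lamp configurations to encode local constraints has precedents in work on membership problems, for example \cite{LS}.

\subsection{Weighted word lengths}

A \emph{weight} on a group $H$ is an integer-valued function $w$ on a finite set generating $H$ as a semigroup, such that no word representing $e$ has negative total weight. Let $|g|_w$ be the least total weight of a word representing $g$. This function is subadditive, but it need not be symmetric or proper. Every homomorphism $H\to\Z$ is of this form.

\begin{lemma}\label{weights}
Let $w_1,\dots,w_k$ be weights on $H$, with $k\geq2$. There are a word length $\ell$ on $\Gamma=H\times\Z^2$, an integer $M\geq1$, vectors $p_i\in\Z^2$ and pairwise non-proportional homomorphisms $\xi_i:\Z^2\to\Z$ such that, for each $(g,z)\in\Gamma$ and each $i$,
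\begin{equation}\label{horo}
\ell(g,z+mp_i)=m+\big\lceil(|g|_{w_i}+\xi_i(z))/M\big\rceil\quad\text{for all large }m.
\end{equation}
\end{lemma}
\begin{proof}
Take a prime $c>k^2$ and put $\xi_i(z)=iz_1+(c-i^2)z_2$. This homomorphism is surjective. For a common multiple $M$ of the numbers $c+i^2$, put $p_i=\frac M{c+i^2}(2i,1)$. Then
\[
\xi_j(p_i)=M\Big(1-\frac{(i-j)^2}{c+i^2}\Big)>0.
\]
Let $\Sigma\subset H$ be a finite symmetric set containing $e$ and the domains of the weights, and put
\[
S=\big\{(s,z)\in\Sigma\times\Z^2:|s^{-1}|_{w_j}-M\leq\xi_j(z)\leq M-|s|_{w_j}\text{ for all }j\big\}.
\]
This set is finite and symmetric. Choose $z_{s,i}$ with $\xi_i(z_{s,i})=-|s|_{w_i}$, and a finite set $Z_i\ni0$ generating the semigroup $\{\xi_i\leq0\}$. If $M$ is large, then $S$ generates $\Gamma$, and it contains all $(s,p_i+z_{s,i})$ and all $(e,p_i+z')$ with $z'\in Z_i$.

Summing the right-hand inequality in the definition of $S$ along a word gives the lower bound in \eqref{horo}. For the upper bound, let $\nu$ be the rounded term and let $s_1\cdots s_a$ be a word of least weight for $g$. The vector $z-\nu p_i-\sum_jz_{s_j,i}$ does not depend on $m$, and $\xi_i\leq0$ on it. For large $m$ it is therefore a sum of $m+\nu-a$ elements $z'$ of $Z_i$. The letters $(s_j,p_i+z_{s_j,i})$, followed by the corresponding letters $(e,p_i+z')$, form a word of length $m+\nu$ for $(g,z+mp_i)$.
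\end{proof}

Keep this word length. Say that $E\subset H$ is \emph{$n$-separated} from $E'\subset H$ if, for all finite subsets $E_0\subset E$ and $E_0'\subset E'$, there are $i$ and $y\in H$ with
\[
|x'^{-1}y|_{w_i}\geq|x^{-1}y|_{w_i}+n,\qquad x\in E_0,\ x'\in E'_0.
\]
If $n\geq2M$, then \eqref{horo} and \eqref{gap}, applied at the point $(y,mp_i)$, give
\begin{equation}\label{sep}
\|1_EK_f1_{E'}\|\leq2ML(f)/n.
\end{equation}

For $E\subset\Gamma$ write $f|_E$ for the pointwise product of $f$ and $1_E$. If $E$ is a subgroup, then $f\mapsto f|_E$ is a block diagonal compression, so it increases neither the norm nor $L$.

\begin{lemma}\label{characters}
Let $H_0\lhd H_1\leq H$, where $H_1/H_0$ is a finite vector space over $\F$, and let $n\geq2M$. Suppose that $\chi^{-1}(0)$ is $n$-separated from $\chi^{-1}(1)$ for every non-zero homomorphism $\chi:H_1\to\F$ vanishing on $H_0$. Then $\|f-f|_{H_0}\|\leq4ML(f)/n$ for $f\in\C H_1$.
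\end{lemma}
\begin{proof}
On $\ell^2(H_1)$ the operator of $f|_{\chi^{-1}(1)}$ consists of two off-diagonal corners of $K_f$, which are exchanged by a left translation. By \eqref{sep} its norm is at most $2ML(f)/n$. The average of these functions over all $\chi$, including $\chi=0$, is $\frac12(f-f|_{H_0})$.
\end{proof}

\subsection{Programs}

Let $W$ be a group with a finite symmetric generating set $\Sigma$, and let $e\in\Sigma_0\subset\Sigma$.

\begin{definition}
An \emph{instruction} is a non-empty subset of $\Sigma_0\times\F$. The second coordinate is called the \emph{charge}. A \emph{block} is a finite sequence of instructions, and a \emph{program} is a finite sequence of blocks.

A \emph{run} of a program is a word in $\Sigma$ obtained as follows. Choose a pair from each instruction, list the first coordinates in order, and then delete some letters and insert some letters of $\Sigma$. The \emph{faults} of the run are the deletions, the insertions, and the blocks in which the chosen charges have non-zero sum. The run \emph{leads from $x$ to $y$} if its product is $x^{-1}y$.
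\end{definition}

Put $v=1+u$ and $R=\F[u^{\pm1},v^{\pm1}]\subset\F(u)$. Let $Q\cong\Z^2$ be the multiplicative group generated by $u$ and $v$, and let $T_r=R^r\rtimes Q$. The \emph{standard generators} of $T_r$ are $u^{\pm1}$, $v^{\pm1}$ and the basis vectors of $\F^r$. We call $j$ the \emph{position} and $b$ the \emph{height} of $u^jv^b$.

We expand elements of $R$ in $\F((u))$. If $\Pi$ is a power of two, then $v^\Pi=1+u^\Pi$. So for $b\geq-\Pi$:
\begin{equation}\label{periodic}
\text{the coefficients of $u^jv^b$ vanish below $j$ and are $\Pi$-periodic beyond $j+\max(b,0)$.}
\end{equation}
If $b<0$ they are periodic from $j$ on.

\begin{lemma}\label{tape}
Let $r\geq4^{|\Sigma|}+4$ and let $\kappa\geq1$ be an integer. There is a non-negative weight $w$ on $W\times T_r$ in which the standard generators of $T_r$ and the elements of $\Sigma_0$ have weight $1$, the other elements of $\Sigma$ have weight $\kappa$, and the following holds. For each $n\geq1$ there is an integer $\Phi(n)\geq1$ such that for every program there is $\tau\in T_r$ with these properties:
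\begin{enumerate}[(a)]
\item a faultless run with product $g$, padded with letters $e$, lifts to a word of weight $0$ representing $(g,\tau)$;
\item if $|(g,\tau)|_w\leq n$, then $g$ is the product of a run with at most $\Phi(n)$ faults and at most $n/\kappa$ letters outside $\Sigma_0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose a set $\mathcal Z$ of basis vectors of $\F^r$, called \emph{symbols}: one for each instruction, an \emph{end symbol}, and three \emph{guard symbols}. Choose one further basis vector $\epsilon$. An instruction symbol allows the pairs in its instruction, and the other symbols allow only $(e,0)$. To the generators named in the statement, which we call \emph{paid}, add the \emph{free} generators of weight zero
\[
\big(s,\ (\sigma+(c+pv)\epsilon,\ u)\big).
\]
Here $\sigma\in\mathcal Z$ allows $(s,c)$, and $p\in\F$, with $p=0$ if $\sigma$ is the end symbol.

We first construct a word in the guard symbols which detects any misreading. Fix $n$ and a power of two $\Pi\geq2n$. Let $\mathcal R$ be the finite set of power series with coefficients in the span of $\mathcal Z$ which are $\Pi$-periodic beyond $3n$. Call a pair $(b,\rho)$ with $|b|\leq n$ and $\rho\in\mathcal R$ \emph{trivial} if $b=0$ and $\rho$ is a polynomial. We claim that there is a finite sequence $\gamma=\sum\gamma_ju^j$ of guard symbols such that, for each non-trivial pair, $v^{-b}\gamma+\rho$ has a coefficient outside $\mathcal Z$ at an index occupied by $\gamma$.

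It suffices to extend a given sequence so as to deal with one more pair. First extend it to an infinite sequence for which $\zeta=(v^{-b}+1)\gamma+\rho$ is not a polynomial. This is automatic if $b=0$, and otherwise it excludes only countably many extensions. Take $j$ beyond the given sequence with $\zeta_j\neq0$. The coefficient $\zeta_j$ depends only on $\gamma_0,\dots,\gamma_{j-1}$, and $\gamma_j+\zeta_j$ is a basis vector for at most two values of $\gamma_j$. Choosing another value proves the claim. Extend $\gamma$ further so that its length $|\gamma|$ exceeds $3n$ and $|\gamma|+1$ is divisible by $2\Pi$.

Given a program, list the symbols of its instructions, with an end symbol after each block. Put a copy of $\gamma$ before each symbol in this list. Call the result $\sigma_0,\dots,\sigma_{m-1}$, and set $\tau=(\sum_j\sigma_ju^j,u^m)$. Each block occupies an interval whose length is divisible by $2\Pi$. In a product of consecutive free letters at height zero, the coefficient of $\epsilon u^j$ is $c_j+p_j+p_{j-1}$. So (a) follows by taking $p_j=c_0+\dots+c_j$.

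For (b), take a word of weight at most $n$ representing $(g,\tau)$. It has at most $n$ paid letters, and they separate at most $n+1$ \emph{stretches} of free letters. Follow the $Q$-coordinate of $T_r$ along the word. Its height stays in $[-n,n]$. Each free letter advances its position by one, and the paid letters move the position by at most $n$ in total.

Consider a stretch at height $b$ which occupies the positions $[j',j'']$ and carries the symbols $\sigma'_j$. Suppose that $[j',j''-n]$ contains one of the copies of $\gamma$, and let the first one start at $j_0$. The letters preceding the letter of the stretch at $j_0$ contribute monomials with position at most $j_0+n$. The letters after the stretch contribute monomials with position greater than $j''-n$. Divide the equation for $\tau$ by $u^{j_0}v^b$, ignore the coordinates outside $\mathcal Z$, and keep the non-negative powers. By \eqref{periodic} there is $\rho\in\mathcal R$ with
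\[
\sum_{j\geq0}\sigma'_{j_0+j}u^j\equiv v^{-b}\sum_{j\geq0}\sigma_{j_0+j}u^j+\rho\pmod{u^{j''-n-j_0+1}}.
\]
By the choice of $\gamma$, the pair $(b,\rho)$ is trivial. Call the part of the stretch after this copy of $\gamma$, up to position $j''-n$, its \emph{core}. As $|\gamma|>3n$, we have $\sigma'_j=\sigma_j$ on the core. The same computation in the $\epsilon$-coordinate shows that $c_j+p_j+p_{j-1}$ is $\Pi$-periodic on the core. Its sum over an interval of length divisible by $2\Pi$ therefore vanishes. So if a block and the preceding end symbol lie in one core, the total charge of that block is zero.

The cores occupy disjoint intervals of $[0,m)$, in increasing order, because the position retreats by at most $n$. Each stretch has at most $2(|\gamma|+1)+2n$ letters outside a core, and there are at least $m-n$ free letters. So the number of letters outside the cores and the number of positions in $[0,m)$ not covered by cores are bounded in terms of $n$.

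Project the word to $W$ and drop the identity letters coming from guard and end symbols. Regard the letters outside the cores as insertions, and the instructions at uncovered positions as deletions. A block can have non-zero charge only if it contains an uncovered position or the first position of a core. Thus the number of faults is bounded independently of the program. Letters outside $\Sigma_0$ have weight $\kappa$, which gives the last assertion.
\end{proof}

We refer to the factor $T_r$ in this lemma as the \emph{tape}.

\subsection{Two tests}

Let $G$ be a finitely generated group with word metric $d_G$, and put
\[
W(G)=R[G]\rtimes(G\times Q),
\]
where $G\times Q$ acts on the group ring $R[G]$ by left multiplication. We call the two coordinates of an element its \emph{configuration} and its \emph{head}. Let $\Sigma$ consist of $e$, the generators of $G$, the elements $u^{\pm1}$ and $v^{\pm1}$, and the \emph{toggle} $(1,1)$. Right multiplication by the toggle adds the head to the configuration.

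Put $O=\F[u^{\pm1}]$. Let $R_N$ be the finite space of elements of $R$ whose poles at $0$, $1$ and $\infty$ have order at most $N$. It is spanned by the $u^j$ with $|j|\leq N$ and the $v^{-i}$ with $1\leq i\leq N$. For $U\subset R$ and $Y\subset G$, write $U[Y]$ for the set of elements of $R[G]$ supported in $Y$ with coefficients in $U$. The \emph{depth} of a configuration is the largest order of a pole of its coefficients at $u=1$.

A \emph{sweep} of a finite set $Y$ is a sequence of instructions which follows a fixed closed path in $G$ from $e$ through $Y$, and which offers the choice between $e$ and the toggle once at each point of $Y$. Charges are zero unless specified.

The first test evaluates a linear functional on the configuration. It uses the fact that a pole at $u=1$ shows up periodically in the expansion at $u=0$, so that it can be checked as often as we like.

\begin{lemma}\label{lamps}
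Let $N,\Phi\geq1$ and $h\geq0$, let $Y\subset G$ be a finite set containing $e$, and let $\chi:R[G]\to\F$ be additive and vanish on $v^hO[G]$. Let $\Prog_1$ consist of $h$ moves by $v$. Let $\Prog_3$ consist of $N+h$ moves by $v^{-1}$, each followed by a sweep of $Y$. There are a program $\Prog_2$ not involving $v^{\pm1}$ and an element $y\in W(G)$ with head of height $-N$ such that, for every $a\in R_N[Y]$:
\begin{enumerate}[(a)]
\item if $\chi(a)=0$, then a faultless run of $\Prog_1\Prog_2\Prog_3$ leads from $(a,1)$ to $y$, and the span of the heads visited by this run contains $R_N[Y]$;
\item if a run of $\Prog_1\Prog_2\Prog_3$ or of $\Prog_1\Prog_2$ with at most $\Phi$ faults leads from $(a,1)$ to $y$, then at some moment during $\Prog_2$ the head has height $h$ and the configuration lies in $\ker\chi$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take a power of two $D>N+h+4\Phi$, and put $\Pi=2D$. The coefficients of an element of $v^{-\Pi}O[G]$ eventually agree with a $\Pi$-periodic sequence, which we call its \emph{tail}. The tail determines the element modulo $O[G]$. Consider the affine space
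\[
\mathcal H=v^{-D}+\{z\in v^{-N-h}O[Y]:\chi(v^hz)=0\}.
\]
Its tails form a proper affine subspace of the space of $\Pi$-periodic sequences in $\F[Y]$. Choose a finite list of affine equations defining this subspace.

The program $\Prog_2$ first moves to position $-N$. It then alternates sweeps of $Y$ with moves by $u$. From position $\Pi$ on, each $\Pi$ consecutive sweeps form a block which checks one of the equations. That is, the toggles corresponding to the variables in the equation have charge $1$, and the instruction $\{(e,1)\}$ is appended if the constant term is $1$. A \emph{round} consists of one such block for each equation. The program performs $3(\Phi+1)$ rounds and ends at a position $m$ divisible by $\Pi$. Put
\[
y=\big(v^{h-D}(1+u^m),\ u^mv^{-N}\big).
\]

For (a), write $v^{-h}a$ as the sum of a Laurent polynomial with exponents in $[-N,N]$ and an element $z'=\sum_{i=1}^{N+h}z'_iv^{-i}$ with $z'_i\in\F[Y]$. By \eqref{periodic}, the part of the expansion of $v^{-h}a$ with exponents at least $m$ is $u^mz'$. This proves the assertion about the span. If $\chi(a)=0$, then $z=v^{-h}a+v^{-D}$ lies in $\mathcal H$. At each position $j<m$, toggle according to the coefficient $z_j$. All blocks then have charge zero, and the configuration becomes $v^{h-D}(1+u^m)+u^mv^hz'$. The program $\Prog_3$ removes the last term.

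For (b), choose three consecutive rounds without a fault, intended to occupy the positions $[j_0,j_1)$. During these rounds the actual head is the intended head multiplied on the left by a fixed element $\gamma=gu^iv^b$, with $g\in G$ and $|i|,|b|\leq\Phi$. Let $a'$ be the configuration at their start. Let $\gamma v^hd$ be the sum of the toggles made during them, so that $d\in O[Y]$ records the choices made. Let $a''$ be the sum of the later toggles. Since $a'+\gamma v^hd+a''=v^{h-D}(1+u^m)$, we have
\[
z:=\gamma^{-1}(v^{-h}a'+v^{-D})=d+\gamma^{-1}(v^{-h}a''+u^mv^{-D}).
\]
The last term has no coefficients below $j_1-2\Phi$, so $z$ agrees with $d$ on the middle round. On the other hand $z$ is a sum of monomials with position at most $j_0+2\Phi$ and height in $[-\Pi,2\Phi]$. By \eqref{periodic} it also agrees with its tail on the middle round. This tail is therefore supported in $Y$ and satisfies all the equations. So $z\in\mathcal H+O[G]$.

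It follows that $(\gamma^{-1}+1)v^{-D}=(z+v^{-D})+\gamma^{-1}v^{-h}a'$ has depth at most $N+h+2\Phi<D-\Phi$. If $\gamma\neq1$, the coefficient of $e\in G$ in $\gamma^{-1}+1$ can vanish at $u=1$ only when $\gamma=u^i$, and then to order at most $|i|\leq\Phi$. The depth would thus be at least $D-\Phi$. Hence $\gamma=1$, so the height is $h$. Now $z\in\mathcal H+O[G]$ gives $\chi(a')=0$.
\end{proof}

The second test concerns the $G$-coordinate of the head.

\begin{lemma}\label{position}
Let $X\subset R[G]\rtimes G$ and $E\subset G$ be finite, and let $\Phi\geq1$. There are a program and $y\in W(G)$ such that, for every $x=(a,g)\in X$:
\begin{enumerate}[(a)]
\item if $g\in E$, then a faultless run leads from $x$ to $y$;
\item if a run with at most $\Phi$ faults leads from $x$ to $y$, then $d_G(g,E)\leq\Phi$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\rho_0$ bound the $\Sigma$-lengths of the elements of $X$. Put $\rho=\rho_0+\Phi$, $D=14\rho$ and $m=(2\Phi+4)D$, and let $i$ range over $1,\dots,\Phi+1$. The program has three stages.
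\begin{enumerate}[1.]
\item Move from position $0$ to $m$, toggling at each position $2iD$, and move back to $0$.
\item Perform $\rho_0$ instructions, each of which allows every letter of $\Sigma$.
\item Move from $0$ to $m$, sweeping $E$ at each position $2iD$ and toggling at each position $(2i+1)D$.
\end{enumerate}
Put $y=(\sum_iu^{(2i+1)D},u^m)$. For (a), use the second stage to multiply by $x^{-1}$. This leaves $(\sum_igu^{2iD},1)$, and the sweeps remove this configuration.

For (b), assign the intended position $0$ to the second stage and to the monomials of $a$. Choose $i$ such that no fault has its intended position in $[(2i-\frac12)D,(2i+\frac32)D)$. Throughout the run the position is within $\rho$ of the intended one, and the height lies in $[-\rho,\rho]$. After multiplication by $v^\rho$, each toggle therefore contributes a Laurent polynomial supported within $3\rho$ of its intended position.

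Near $(2i+1)D$ only one toggle contributes. Comparison with $y$ shows that the head is exactly as intended at this toggle. It is then also as intended during the preceding sweep, so that sweep contributes an element of $R[E]$. Near $2iD$ this must cancel the toggle made in the first stage, whose $G$-coordinate is within $\Phi$ of $g$.
\end{proof}

\subsection{The Lipschitz condition}

Recall that $G$ is exact if and only if $(G,d_G)$ has property A (\cite{Oz}). This means that there are positive definite kernels on $G$, equal to $1$ on the diagonal and each supported within bounded distance of it, which tend to $1$ uniformly within any fixed distance of it. Amenable groups are exact. We will use the following theorem of \v Spakula and Zhang (\cite[Theorem 3.3]{SZ}). Suppose that $G$ has property A and that $\mathsf K$ is a Hilbert space. If a bounded operator $b$ on $\ell^2(G;\mathsf K)$ satisfies $\sup\{\|1_Eb1_{E'}\|:d_G(E,E')>\rho\}\to0$ as $\rho\to\infty$, then $b$ is a norm limit of operators of finite propagation.

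\begin{theorem}\label{positive}
Let $G$ be a finitely generated exact group. For all large $r$, the group
\[
\Gamma=W(G)\times T_r\times T_r\times\Z^2
\]
has a word length which satisfies the Lipschitz condition. The group $\Gamma$ retracts onto $G$ with metabelian kernel, so it is amenable or solvable whenever $G$ is.
\end{theorem}
\begin{proof}
The last sentence is clear. Let $r\geq4^{|\Sigma|}+4$, where $\Sigma$ is the generating set of $W(G)$, and put $H=W(G)\times T_r\times T_r$. Choose an integer $C_0$ such that, for all $N\geq1$, the elements of $R_N^r$ have length at most $C_0N$ in the standard generators of $T_r$. Put $\kappa=2C_0+2$. We use the following weights on $H$.
\begin{enumerate}[(A)]
\item Two copies of the zero weight, and a basis of $\mathrm{Hom}(H,\Z)$.
\item For each of the $2r$ coordinates of $R^r\times R^r$, a weight defined as follows. The factor $T_r$ containing this coordinate retracts onto the corresponding copy of $R\rtimes Q=W(\{e\})$. Take the weight of Lemma \ref{tape} for this copy, with the above $\kappa$, with all generators except $v^{\pm1}$ in $\Sigma_0$, and with the other factor $T_r$ as tape. Give weight zero to the remaining $r-1$ basis vectors and to the generators of $W(G)$.
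\item The weight of Lemma \ref{tape} for $W(G)$, with $\Sigma_0=\Sigma$ and with the first factor $T_r$ as tape. Give weight zero to the generators of the second factor $T_r$.
\end{enumerate}
The substitutions $u\mapsto1+u$ and $u\mapsto u^{-1}$ generate a group of six automorphisms of $R$. They preserve $Q$ and each $R_N$, and they permute the points $0,1,\infty$ transitively. They act on $H$, and we include the images of all the weights under them. Thus whatever we prove for poles at $1$ also holds for poles at $0$ and at $\infty$. Let $\ell$ and $M$ be given by Lemma \ref{weights}.

Say that a subgroup $H_1\leq\Gamma$ \emph{reduces} to $H_0\leq H_1$ if for every $\eps>0$ there are a finite set $F\subset H_1$ and a bounded linear map $\Theta$ on $\mathbb B(\ell^2(H_1))$ such that
\[
\|K_f-\Theta(K_{f|_{H_0F}})\|\leq\eps,\qquad f\in\Ball\cap\C H_1.
\]
Translation by $g$ increases $L(f)$ by at most $\ell(g)\|f\|$. So the restrictions of elements of $\Ball$ to a fixed coset of $H_0$ lie in a translate of a multiple of $\Ball\cap\C H_0$. Hence if $H_1$ reduces to $H_0$ and $\Ball\cap\C H_0$ is totally bounded, then so is $\Ball\cap\C H_1$. Put $W_0=R[G]\rtimes G$. By Lemma \ref{ball} it suffices to show that each group in the chain
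\[
\Gamma\ \supset\ W_0\times R^{2r}\ \supset\ W_0\ \supset\ R[G]\ \supset\ \{e\}
\]
reduces to the next.

\smallskip
\emph{Step 1.} Suppose that $|\cdot|_{w_i}=\pi_i$ is one of the homomorphisms in (A). By \eqref{horo}, on any finite subset of $\Gamma$ some function $Md_y$ is within $M$ of $\mathrm{const}-\pi_i-\xi_i$. So $\|[\pi_i+\xi_i,K_f]\|\leq3M$ for $f\in\Ball$. These homomorphisms span $\mathrm{Hom}(\Gamma,\mathbb R)$. Now $W_0\times R^{2r}$ is the kernel of the projection $\Gamma\to Q^3\times\Z^2\cong\Z^8$, and it follows that the dual action of $\mathbb T^8$ is uniformly Lipschitz on $\Ball$. Fej\'er means give the reduction.

\smallskip
\emph{Step 2.} Here each copy of $T_r$ is the tape for the other. The tape is itself known only up to scale $N$, and the choice of $\kappa$ compensates for this.

Let $N\geq2M$ be a power of two and put $H^N=W_0\times R_N^{2r}$. Fix one of the $2r$ coordinates, denoted by $a$, and let $w$ be its weight in (B). Let $\chi$ be a functional on $R_N$ which vanishes on $R_N\cap v^{-N/2}O$. Extend it to $R$ so that it vanishes on $v^{-N/2}O$. Apply Lemma \ref{lamps} for the trivial group, with $h=0$ and $\Phi=\Phi(2\kappa N)$. Then apply Lemma \ref{tape} to $\Prog_2$ with $n=2\kappa N$. Together these give an element $y'=(y,\tau)\in H$.

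Let $x\in H^N$, and assume first that its tape component is trivial. Suppose that $\chi(a)=0$. Follow $\Prog_2$ with free letters and $\Prog_3$ with paid letters. By the assertion about the span in Lemma \ref{lamps}(a), the other $r-1$ coordinates can be erased on the way at no cost. The $W(G)$-component costs nothing either. Thus $|x^{-1}y'|_w\leq(\kappa+1)N$.

Suppose instead that $\chi(a)=1$. We claim that $|x^{-1}y'|_w>2\kappa N$. Otherwise, after projecting to $W(\{e\})\times T_r$, Lemma \ref{tape}(b) gives a run from $(a,1)$ to $y$ with at most $\Phi$ faults and at most $2N$ letters $v^{\pm1}$. By Lemma \ref{lamps}(b), at some moment the height is $0$ and the value of $\chi$ has changed. So an earlier toggle was made at a height below $-N/2$. The height therefore goes from $0$ to below $-N/2$, back to $0$, and finally to $-N$. This needs more than $2N$ letters $v^{\pm1}$, which proves the claim.

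A tape component in $R_N^r$ changes $|x^{-1}y'|_w$ by at most $C_0N$. Since $2\kappa-(\kappa+1)-2C_0=1$, the subset $\{\chi(a)=0\}$ of $H^N$ is $N$-separated from $\{\chi(a)=1\}$. Apply Lemma \ref{characters} successively for the $2r$ coordinates and the three poles. We obtain
\[
\|f-f|_{H^{N/2}}\|\leq24rML(f)/N,\qquad f\in\C H^N.
\]
Every $f\in\C(W_0\times R^{2r})$ is supported in some $H^{N'}$. Summing over the powers of two between $N$ and $N'$ gives $\|f-f|_{H^N}\|\leq24rML(f)/N$. As $W_0$ has finite index in $H^N$, this is the required reduction.

\smallskip
\emph{Step 3.} From now on $\Phi(n)$ refers to the weight (C). Let $n\geq2M$. If $d_G(E,E')>\Phi(n)$, then by Lemmas \ref{position} and \ref{tape} the preimage of $E$ in $W_0$ is $n$-separated from that of $E'$. Identify $\ell^2(W_0)$ with $\ell^2(G;\ell^2(R[G]))$, and let $b$ be the direct sum of the $K_f$ over a countable dense subset of $\Ball\cap\C W_0$. By \eqref{sep}, $b$ satisfies the hypothesis of the theorem of \v Spakula and Zhang.

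So there is an operator $b'$ of finite propagation with $\|b-b'\|\leq\eps$. Schur multiplication by a suitable kernel from property A is a contraction $\Theta$ with $\|b'-\Theta(b')\|\leq\eps$. Hence $\|K_f-\Theta(K_f)\|\leq3\eps$ for all $f\in\Ball\cap\C W_0$. The operator $\Theta(K_f)$ depends only on the restriction of $f$ to finitely many cosets of $R[G]$, so $W_0$ reduces to $R[G]$.

\smallskip
\emph{Step 4.} Let $n\geq2M$ and $\Phi=\Phi(n)$. Let $Y_0$ be the ball of radius $\Phi$ in $G$, and put $U=v^{-\Phi}O[Y_0]$. A finitely supported function $f$ on the additive group $R[G]$ is supported in some finite subgroup $X=R_N[Y]$ with $e\in Y$. For large $h$ we have $R_N\cap v^{h-\Phi}O=0$, and hence
\[
X\cap\big(U+v^{h-\Phi}O[G]\big)=X\cap U.
\]
So a functional $\chi$ on $X$ which vanishes on $X\cap U$ extends to a functional on $R[G]$ which vanishes on $U+v^{h-\Phi}O[G]$.

Consider the program $\Prog_1\Prog_2\Prog_3$ of Lemma \ref{lamps}. In a run from $(a,1)$ with at most $\Phi$ faults, the toggles made during $\Prog_1$ lie in $U$, and those made during $\Prog_2$ lie in $v^{h-\Phi}O[G]$. They do not change the value of $\chi$. So such a run can lead to $y$ only if $\chi(a)=0$, and in that case a faultless run does. By Lemma \ref{tape}, the kernel of $\chi$ in $X$ is $n$-separated from its complement. Lemma \ref{characters} gives $\|f-f|_U\|\leq4ML(f)/n$. Repeating this for the other two poles, we get
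\[
\|f-f|_{R_\Phi[Y_0]}\|\leq12ML(f)/n.
\]
The set $R_\Phi[Y_0]$ is finite and does not depend on $f$. This completes the proof.
\end{proof}

\begin{corollary}\label{fp}
There is a finitely presented metabelian group of exponential growth with a word length for which the Lipschitz condition holds, both for the group and for all the associated crossed product triples.
\end{corollary}
\begin{proof}
Take $G$ trivial and $r$ a large power of two, and apply Theorems \ref{positive} and \ref{criterion}. The group $W(G)=T_1$ is the characteristic two version of Baumslag's group, which is finitely presented (\cite{Ba}, \cite{GLSZ}). It contains $(\Z/2)\wr\Z$, so it has exponential growth. The ring $R$ is free of rank $r$ over its subring of $r$th powers. Hence $T_r$ is isomorphic to the finite index subgroup $R\rtimes\{q^r:q\in Q\}$ of $T_1$, and is finitely presented too.
\end{proof}

The choice of generating set in Theorem \ref{positive} cannot be avoided. The following argument uses the variance estimate which Austad and Kyed (\cite{AK}) apply to free groups.

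\begin{proposition}
Each group $\Gamma$ in Theorem \ref{positive} also has a word length which does not satisfy the Lipschitz condition.
\end{proposition}
\begin{proof}
We may use a sum of word lengths on the factors, so it suffices to treat $T_r$. Take the generators $(a+qa',q)$ with $a,a'\in\F^r$ and $q\in\{u^{\pm1},v^{\pm1},(u/v)^{\pm1}\}$. The words whose heads are $1=q_0,\dots,q_k$, with $k\geq1$, produce exactly the configurations with coordinates in the span of the $q_j$. This span consists of the elements of $R$ whose pole order at each of $0,1,\infty$ is at most the largest pole order of a $q_j$ there. This follows by induction, since each step increases the dimension of the latter space by at most one. Increasing the permitted pole order at $\infty$ by one costs at most two letters.

Let $U_n$ be the span of $u,\dots,u^n$ in the first coordinate. On a coset $U_ny$, the length is thus a $2$-Lipschitz function of the pole order at $\infty$. That order falls short of its maximum on the coset by $i$ or more on a proportion at most $2^{-i}$ of the coset. So the standard deviation of $\ell$ on $U_ny$ is bounded uniformly in $n$ and $y$. For the projection $p_n=|U_n|^{-1}1_{U_n}$, the number $L(p_n)$ is the supremum of these standard deviations. Since $\|p_n-p_{n'}\|=1$ for $n\neq n'$, the set $\Ball$ is not totally bounded.
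\end{proof}

Theorem \ref{criterion} is an analytic criterion, and we do not have an algebraic description of the amenable groups to which it gives a positive answer. The following cases seem the most natural ones to consider next.

\begin{question}
Does some polycyclic group of exponential growth have a word length which satisfies the Lipschitz condition? Does some group of intermediate growth?
\end{question}

\end{document}
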